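\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[sf,bf]{titlesec}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{question}{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\title{\sffamily\bfseries\Large Golod--Shafarevich towers with two bad fibres, and in genus two}
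\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Keller--Pagano and Chenal have constructed regular proper arithmetic surfaces over $\Spec\Z$ with a section and an infinite pro-$2$ \'etale tower. We show that such towers exist for every prime $\ell$ in place of $2$, and that for $\ell=2$ the surface can be chosen with bad fibres only at $2$ and $2^{127}-1$. Over rings of integers we determine exactly the genera that occur: there is a semistable example in every genus $g\ge2$. We also construct, for every $\ell$, a curve over $\Q$ with good reduction outside $\ell$ and an infinite \'etale tower in which a rational point splits completely. One bad prime is the least possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bost and Charles \cite[Section~9.3.4]{BC} asked whether a regular arithmetic surface over $\Spec\Z$ with a section can have infinite \'etale fundamental group. Keller and Pagano \cite{KP} and Chenal \cite{Chenal} proved that it can. Both build a pro-$2$ tower over a cover of a hyperelliptic curve, whose genus is at least $2^{32768}-1$ in \cite{KP} and is $2^{256}-1$ in \cite{Chenal}. They allow bad reduction at all primes up to a multiple of this genus, and take the genus so large that the number of these primes is a small fraction of it. This leaves two questions.

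\begin{question}
For which primes $\ell$ is there an infinite pro-$\ell$ tower over $\Spec\Z$, and how few bad fibres can it have?
\end{question}

\begin{question}
In which genera is there an arithmetic surface over a ring of integers with a section and infinite geometric fundamental group?
\end{question}

All our arithmetic surfaces are integral, projective and flat over the ring of integers $\OO_K$ of a number field, with smooth geometrically connected generic fibre. The geometric fundamental group $\pi_1^{\rm geom}(S)$ is the image of $\pi_1(S_{\overline K})$ in $\pi_1(S)$. Given a section $s$, a \emph{split $\ell$-tower} over $(S,s)$ is a sequence
\[
\cdots\longrightarrow S_{n+1}\longrightarrow S_n\longrightarrow\cdots\longrightarrow S_0=S
\]
in which $S_n\to S$ is finite \'etale Galois of degree $\ell^n$, the generic fibre of $S_n$ is geometrically connected, and $s$ splits completely in $S_n$. Such a tower makes $\pi_1^{\rm geom}(S)$ infinite. We use the same term for a curve with a rational point. The main theorem of \cite{KP} says that some regular surface over $\Spec\Z$ has a split $2$-tower.

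\begin{theorem}\label{thm:Z}
For every prime $\ell$ there is a regular arithmetic surface $S$ over $\Spec\Z$ with a section $s$ such that $(S,s)$ has a split $\ell$-tower. For $\ell=2$ one can take $S$ smooth over $\Z[1/2p]$, where $p$ is the prime $2^{127}-1$.
\end{theorem}

In genus $0$ or $1$ the group $\pi_1^{\rm geom}(S)$ is abelian, and hence finite; see \cite{KL} and \cite[Theorem~A]{Steklov}. The next theorem therefore answers the second question completely.

\begin{theorem}\label{thm:genus}
For every $g\ge2$ there are a number field $K$ and a regular semistable arithmetic surface $S$ over $\OO_K$, of genus $g$ and with a section $s$, such that $(S,s)$ has a split $2$-tower. For $g=2$ the generic fibre can be taken to be
\[
y^2=x(x^2-1)(x^2-\lambda)
\]
for a suitable $\lambda\in K$.
\end{theorem}

On generic fibres this gives curves over number fields, in every genus $g\ge2$, whose rational geometric fundamental group in the sense of \cite{FKV} is infinite. Over $\Q$ we can instead make the bad reduction as small as possible.

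\begin{theorem}\label{thm:curves}
For every prime $\ell$ there is a smooth projective geometrically connected curve $C/\Q$ with a point $P\in C(\Q)$ and a split $\ell$-tower over $(C,P)$ all of whose members have good reduction outside $\ell$.
\end{theorem}

By Fontaine \cite{Fontaine}, every curve of positive genus over $\Q$ has a bad prime. So Theorem~\ref{thm:curves} is optimal, and the least number of bad fibres in Theorem~\ref{thm:Z} is one or two. We do not decide which. Nor do we know whether genus two occurs over $\Z$ itself. The genus in Theorem~\ref{thm:Z} is very large, and we have no useful bound for the field in Theorem~\ref{thm:genus}.

\subsection{Method of proof}

We never count bad primes. We place the curve in a one-parameter family, so that Galois acts on its fundamental group through the monodromy group of the family. We then compare two growth rates, that of the monodromy group and that of the group on which it acts. When the first is smaller, a weighted Golod--Shafarevich inequality gives an infinite invariant quotient after passing to an open subgroup of one of the two groups.

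For Theorems~\ref{thm:Z} and~\ref{thm:curves} we shrink the fundamental group of a punctured line. This keeps the ground field equal to $\Q$. To make the tower \'etale at $\ell$, we move half of the punctures into a small $\ell$-adic disc and construct covers by patching.

For Theorem~\ref{thm:genus} we shrink the monodromy group. This keeps the genus equal to two. After the vanishing cycles are killed, the fundamental group is commensurable with $\Z/4*\Z/4$, and the monodromy acts through the braid group on three strands. The comparison reduces to
\begin{equation}\label{eq:key}
t+t^2+t^4+t^5+t^7<1<t+t^2+t^3\qquad\text{for }t=6/11.
\end{equation}
The two sides are $0.9941\ldots$ and $1.0052\ldots$. We then choose an algebraic point of the base that is close to the degenerate fibre at all the troublesome places.

\subsection{Related work}

From Chenal \cite{Chenal} we take the formulation in terms of Galois coinvariants of a quotient coming from the fibre at $\ell$. We also use his device of giving tame inertia finite order and then passing to a cover. Steklov \cite{Steklov} proves that every open subgroup of $\pi_1^{\rm geom}(S)$ has finite abelianization. Weights, the weighted Schreier formula and the rescaling of weights are due to Ershov and Jaikin-Zapirain \cite{EJ1,EJ2}. Section~\ref{sec:deepF} is in the spirit of their method for making finitely generated subgroups finite in infinite quotients.

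The strategy of Section~\ref{sec:deepH} is to give vanishing cycles degree two and to impose only the deep part of the monodromy. It appears in OpenAI's counterexample to the Shafarevich conjecture \cite{OpenAI}, which builds on a proposal of Bogomolov and Katzarkov \cite{BK}. That paper works over $\C$, with a family of spheres with $48$ marked points. What is new here is the braid estimate that reaches genus two, and the passage to integral models.

\subsection{Layout of the paper}

Section~\ref{sec:prelim} collects the facts about weights and models. Section~\ref{sec:start} describes the starting curves. Section~\ref{sec:quot} constructs the infinite invariant quotients, and Section~\ref{sec:proofs} deduces the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights}

Subgroups of profinite groups are closed, and generation is topological. We write $\ncl R$ for a normal closure and $\Phi$ for the Frattini subgroup, and we put $[a,b]=aba^{-1}b^{-1}$.

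Let $F$ be a free pro-$\ell$ group with basis $x_1,\dots,x_d$, and give each $x_i$ a positive integer degree. The algebra $\Lambda=\F_\ell[[F]]$ consists of the noncommutative power series in $X_i=x_i-1$. The degree of a series is the least degree of its monomials. Put $\deg g=\deg(g-1)$ for $g\in F$, and $F_k=\{g:\deg g\ge k\}$. Then $[F_j,F_k]\subset F_{j+k}$ and $F_k^\ell\subset F_{\ell k}$. The group $F_k/F_{k+1}$ embeds in the space of homogeneous polynomials of degree $k$.

Fix $0<t<1$. The \emph{weight} of a countable family $R$ in $F$ is $w(R)=\sum_{r\in R}t^{\deg r}$, and $w(F)$ denotes the weight of the basis. We use two known results.

\begin{proposition}[{Golod--Shafarevich, Vinberg; see \cite[Section~4]{Ershov}}]\label{prop:GS}
Choose real numbers $\omega(X_i)\in(0,1)$. Extend $\omega$ multiplicatively to monomials, and to series by taking the maximum over their monomials. If $(f_j)$ is a countable family of series without constant term and $1-\sum_i\omega(X_i)+\sum_j\omega(f_j)<0$, then the quotient of $\Lambda$ by the closed ideal generated by the $f_j$ is infinite.
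\end{proposition}

\begin{proposition}[{\cite[Section~3]{EJ1}, \cite[Section~5]{Ershov}}]\label{prop:Schreier}
Let $U$ be an open normal subgroup of $F$. Put $c_k=\dim F_kU/F_{k+1}U$ and
\[
h(U)=\prod_k\bigl(1+t^k+\dots+t^{(\ell-1)k}\bigr)^{c_k}.
\]
\begin{enumerate}[label=(\roman*)]
\item The group $U$ has a basis whose degree function is the restriction of that of $F$, and $w(U)=1+(w(F)-1)h(U)$.
\item The normal closure in $F$ of a countable family $R\subset U$ is the normal closure in $U$ of a family of weight at most $h(U)w(R)$.
\end{enumerate}
\end{proposition}

Let $M$ be a finite $\F_\ell$-vector space with a decreasing filtration $M=M_1\supset M_2\supset\cdots$ that reaches $0$. Put
\[
w(M)=\sum_kt^k\dim M_k/M_{k+1}=(1-t)\sum_kt^k\dim M/M_{k+1}.
\]
Subspaces and quotients carry the induced filtrations, so $w$ is additive in short exact sequences. By the second expression, a space spanned by vectors $m_i\in M_{k_i}$ has weight at most $\sum t^{k_i}$. In particular, if an operator raises the filtration by $k$, its image has weight at most $t^kw(M)$. The space $F/\Phi(F)$, filtered by the images of the $F_k$, has weight $w(F)$.

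Call a pro-$\ell$ group \emph{robust} if each finite subset becomes torsion in some infinite quotient. A robust group is infinite.

\begin{proposition}\label{prop:quarter}
Let $R$ be a countable family in $F$, put $Q=F/\ncl R$, and let $\delta$ be the weight of $Q/\Phi(Q)$ as a quotient of $F/\Phi(F)$. If $\delta>2$ and $\delta^2>4w(R)$, then $Q$ is robust.
\end{proposition}

\begin{proof}
Adding to $R$ high $\ell$-power powers of finitely many elements leaves $\delta$ unchanged and changes $w(R)$ as little as we like. So it suffices to show that $Q$ is infinite.

Going through the basis in order of decreasing degree, select a subset $Y$ that maps to a basis of $Q/\Phi(Q)$ adapted to the filtration. Then $w(Y)=\delta$, and in $Q/\Phi(Q)$ each $x_i$ is a linear combination of elements of $Y$ of degree at least $\deg x_i$. Sending $X_i$ to the same combination of variables defines a surjection $\varphi$ from $\Lambda$ onto the power series algebra on $Y$. It does not lower degrees, and $\varphi(r-1)$ has no linear term for $r\in R$.

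For $y\in Y$, give the variable $y-1$ the value $\omega=(2/\delta)t^{\deg y}$. Then $\omega(\varphi(r-1))\le(2/\delta)^2t^{\deg r}$. Since $1-2+4w(R)/\delta^2<0$, Proposition~\ref{prop:GS} gives an infinite quotient of $\F_\ell[[Q]]$.
\end{proof}

An automorphism $\gamma$ of $F$ has \emph{depth at least $m$}, for $m\ge1$, if $\deg(\gamma(x_i)x_i^{-1})\ge\deg x_i+m$ for all $i$. Equivalently, $\gamma-1$ raises degrees in $\Lambda$ by at least $m$. These automorphisms form a pro-$\ell$ group $\mathcal A_m$. We have $[\mathcal A_m,\mathcal A_n]\subset\mathcal A_{m+n}$ and $\mathcal A_m^\ell\subset\mathcal A_{\ell m}$, and $\mathcal A_m/\mathcal A_{m+1}$ is finite.

\subsection{Covers and models}

Let $\CC\to T$ be a proper flat curve with connected reduced geometric fibres over a connected noetherian scheme, and let $s$ be a section. A \emph{rigidified $Q$-torsor}, for $Q$ profinite, is a continuous homomorphism $\pi_1(\CC)\to Q$ that kills $s_*\pi_1(T)$, with base point on $s$. For every geometric point $\bar t$ of $T$ the sequence $\pi_1(\CC_{\bar t})\to\pi_1(\CC)\to\pi_1(T)\to1$ is exact \cite[X, 1.4]{SGA1}. This gives the following.

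\begin{proposition}\label{prop:rigid}
A rigidified torsor is determined by its restriction to any one geometric fibre, and this restriction has the same image in $Q$.\qed
\end{proposition}

Suppose that $T$ is a strictly henselian trait of residue characteristic $p\ne\ell$ and that $\CC$ is smooth. Specialization is then an isomorphism on pro-$\ell$ fundamental groups \cite[X, 3.9]{SGA1}. With Proposition~\ref{prop:rigid} this shows:
\begin{equation}\label{eq:good}
\text{a rigidified pro-$\ell$ torsor on the generic fibre extends to $\CC$.}
\end{equation}

A finite cover of a curve over $\C_\ell$ is \emph{topological} if it is a local isomorphism of Berkovich spaces, that is, if it splits over the members of an open covering. A smooth projective curve of genus at least two retracts onto the dual graph of its stable reduction \cite[Section~4.3]{Berkovich}. So its topological covers come from coverings of this graph, and hence from \'etale covers of the stable reduction.

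\begin{proposition}\label{prop:model}
Let $Y/\Q$ be a smooth projective geometrically connected curve of genus at least two, and let $P\in Y(\Q)$. Let $\pi_1(Y)\to Q$ be a surjective rigidified torsor, where $Q$ is a robust pro-$\ell$ group. Suppose that its finite layers are topological over $\C_\ell$. Then $Y$ has a finite \'etale cover whose minimal regular model $S$ over $\Z$ has a section and a split $\ell$-tower. The surface $S$ is smooth at every prime $p\ne\ell$ of good reduction for $Y$.
\end{proposition}

\begin{proof}
Call $q\in Q$ an \emph{inertia element at $p$} if it lies in an inertia group of a discrete valuation of $\Q(Y)$ with residue characteristic $p$. We show that, after replacing $Q$ by an infinite quotient, the inertia elements at all primes lie in finitely many conjugacy classes.

At a prime $p\ne\ell$ of good reduction they are trivial, by \eqref{eq:good}.

At the remaining primes $p\ne\ell$ we argue as in \cite[Section~6]{Chenal}. Choose a regular proper model whose fibres at these primes have strict normal crossings. The inertia group along each of the finitely many components of these fibres is procyclic. Since $Q$ is robust, we may assume that these groups are finite. By Abhyankar's lemma, the inertia group of a valuation centred on such a fibre is contained, up to conjugacy, in one of these groups, or in the product of two commuting ones attached to a crossing point. This gives finitely many classes.

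Now let $p=\ell$. Let $k$ be the fraction field of the strict henselization of $\Z_{(\ell)}$. Choose a finite Galois extension $L/k$, with group $\Gamma$, over which $Y$ has a stable model $\mathcal Y$. By hypothesis the torsor on $Y_{\C_\ell}$ comes from a torsor on the special fibre of $\mathcal Y$. The latter lifts to a torsor $\widetilde{\mathcal Y}\to\mathcal Y$, which is rigidified because $\OO_L$ is strictly henselian. By Proposition~\ref{prop:rigid} its generic fibre is our torsor on $Y_L$. Thus $\widetilde{\mathcal Y}$ is the normalization of $\mathcal Y$ in the tower, and $\Gamma\times Q$ acts on it.

If $q$ is an inertia element at $\ell$, then some $(\sigma,q)\in\Gamma\times Q$ fixes a geometric point of the special fibre of $\widetilde{\mathcal Y}$. Its image $y$ in $\mathcal Y$ is fixed by $\sigma$. Over the connected component of the fixed locus of $\sigma$ that contains $y$, the element $\sigma$ acts as an automorphism of a $Q$-torsor. So the conjugacy class of $q$ depends only on $\sigma$ and on this component. Again there are finitely many classes.

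Choose an open normal subgroup $Q'\subset Q$ that contains no nontrivial inertia element. Let $Y'\to Y$ be the corresponding cover, $S$ its minimal regular model, and $s$ the section through a point above $P$. The $Q'$-torsor on $Y'$ is unramified at every codimension-one point of $S$, so it extends to $S$ by purity. It is trivial along $s$, because it is so generically. A chain of open normal subgroups of $Q'$ with successive indices $\ell$ gives a split $\ell$-tower. The last assertion follows from \eqref{eq:good}.
\end{proof}

\section{The starting curves}\label{sec:start}

\subsection{Punctured lines over $\Q$}

Put $N=1$ if $\ell=2$, and $N=\ell$ otherwise. For $\lambda\in\Q$ with $\lambda(1-\lambda^N)\ne0$, consider
\[
X_\lambda=\PP^1\setminus\bigl(\{0,\infty\}\cup\mu_N\cup\lambda\mu_N\bigr),\qquad
X^\flat=\PP^1\setminus\bigl(\{0,\infty\}\cup\mu_\ell\bigr).
\]
Let $X$ be one of these curves. Let $F$ be its geometric pro-$\ell$ fundamental group, based at the tangential point at $\infty$ given by the parameter $1/x$ \cite[Section~15]{Deligne89}. It is free, of rank $d=2N+1$ or $d=\ell+1$ respectively. We give all basis elements degree one, so that the $F_k$ are characteristic.

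The group $F\rtimes G_\Q$ is a quotient of $\pi_1(X)$. For an open $G_\Q$-stable subgroup $U\subset F$, let $Y_U$ be the smooth projective curve attached to $U\rtimes G_\Q$. It is geometrically connected. Its function field lies in $\bigcup_m\Q((x^{-1/m}))$, which gives it a rational point $P_U$ above $\infty$. Suppose that $U'\subset U$ is open and normal, that $G_\Q$ acts trivially on $U/U'$, and that $Y_{U'}\to Y_U$ is unramified. Then this cover is Galois over $\Q$, and $P_U$ splits completely in it because $P_{U'}$ is rational.

\begin{definition}
Let $\HH\subset\Aut(F)$ be a closed subgroup, and put $\HH^+=\HH\cap\mathcal A_1$ and $\Delta=\HH/\HH^+$. We call $\HH$ \emph{$e$-bounded} if
\begin{enumerate}[label=(\roman*)]
\item $\HH^+$ has a normal subgroup $\mathcal G$ such that $\mathcal G$ and $\HH^+/\mathcal G$ are each generated by $e$ elements;
\item $\Delta$ is cyclic of order $\ell-1$, and every character $\Delta\to\F_\ell^\times$ occurs in $F/F_2$.
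\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:bounded}
The group $G_\Q$ acts on $F$ through a subgroup of an $e$-bounded group, where $e=N+1$ for $X_\lambda$ and $e=\ell$ for $X^\flat$. In both cases $e<d$. The curves $Y_U$ have good reduction at every prime $p\ne\ell$, provided in the case of $X_\lambda$ that $\lambda(1-\lambda^N)$ is a unit at $p$.
\end{proposition}

\begin{proof}
Put $O=\Z[\mu_\ell,1/\ell]$. We first check that the maximal pro-$\ell$ quotient of $\pi_1(O)$ has at most $\ell$ generators. By Kummer theory the number of generators is $2$ for $\ell=2$. For odd $\ell$ it is $(\ell+1)/2+r$, where $r$ is the $\ell$-rank of the class group of $\Q(\mu_\ell)$. For $\ell=3$ we have $r=0$. For $\ell\ge5$ the relative class number satisfies
\[
h^-<2\ell(\ell/24)^{(\ell-1)/4}<\ell^{(\ell-1)/4}
\]
by \cite{Met}. The rank of the plus part is at most that of the minus part \cite[Theorem~10.11]{Wash}. Hence $r<(\ell-1)/2$.

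Let $B=\Spec\Z[1/\ell]$ for $X^\flat$, and $B=\Spec\Z[1/\ell][u,1/(u(1-u^N))]$ for $X_\lambda$. Then $X$ is a fibre of the complement in $\PP^1_B$ of a divisor that is finite \'etale over $B$. Since $\ell$ is invertible on $B$, the pro-$\ell$ fundamental groups of the geometric fibres, with their tangential base points, form a local system on $B$; see \cite[XIII]{SGA1} and \cite[Section~15]{Deligne89}. So $G_\Q$ acts through the image $\HH$ of a homomorphism $\pi_1(B)\to\Aut(F)$.

The space $F/F_2$ is the permutation module on the finite punctures, twisted by the cyclotomic character. Hence $\HH^+$ is the image of $\pi_1(B_O)$. The primitive $\ell$th roots of unity form a regular $\Delta$-orbit of punctures, which gives (ii). The sequence $\pi_1(B_{\overline\Q})\to\pi_1(B_O)\to\pi_1(O)\to1$ is exact \cite[Lemma~2]{KL}. Its first term is trivial for $X^\flat$ and has $N+1$ generators for $X_\lambda$. Take its image as $\mathcal G$. Since $\HH^+$ is pro-$\ell$ and $\ell\le e$, condition (i) follows.

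For $p$ as in the statement, $X$ is the generic fibre over a point of $B(\Z_{(p)})$. So the cover attached to $U\rtimes G_\Q$ extends to a finite \'etale cover of the punctured line over $\Z_{(p)}$, tame along the punctures. By Abhyankar's lemma the normalization of $\PP^1_{\Z_{(p)}}$ in it is smooth.
\end{proof}

\subsection{The fibre at $\ell$}

Normalize the valuation of $\C_\ell$ by $v(\ell)=1$, and fix an embedding $\overline\Q\subset\C_\ell$.

\begin{proposition}\label{prop:patch}
For every $n\ge3$ there is a number $\rho\ge0$ with the following property. Let $X=X_\lambda$ with $v(\lambda)>2\rho$, and put $U=F_n$. Then there is a family $R\subset U$ with
\[
w(R)\le2\sum_{k\ge n}\bigl((N+1)t\bigr)^k
\]
such that all finite covers of $(Y_U)_{\C_\ell}$ defined by $U/\ncl R_F$ are topological. For $\ell=2$ and $n=32$ one can take $\rho=62$.
\end{proposition}

\begin{proof}
Let $E$ be the pro-$\ell$ fundamental group of $\PP^1\setminus(\{0,\infty\}\cup\mu_N)$ over $\C_\ell$. It is free of rank $N+1$, with a basis that contains an inertia generator $g_0$ at $0$. Give the basis elements degree one. Put $V=E/E_n$, let $Z\to\PP^1$ be the $V$-cover, and let $m$ be the order of $g_0$ in $V$. The function $x^{1/m}$ is a local parameter at each point above $0$. So there is $\rho\ge0$ such that, over the disc $v(x)>\rho$, the cover $Z$ is induced from the Kummer cover $x^{1/m}$ with group $\langle g_0\rangle\subset V$.

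For $\ell=2$ we claim that $\rho_j=2^{j+1}-2$ works for $n=2^j$. This is clear for $j=0$. Assume it for $j$, and consider a disc above $v(x)>\rho_j$ with coordinate $\xi=x^{1/2^j}$. Since $E_{2^j}/E_{2^{j+1}}$ is elementary abelian, the next cover is obtained by adjoining square roots of rational functions. On the disc each of these is a square times $\xi^if$, where $f$ is an invertible analytic function with $f(0)=1$. Such a function satisfies $v(f-1)\ge v(\xi)-\rho_j/2^j$. It is therefore a square on the smaller disc $v(\xi)>\rho_j/2^j+2$, which is the region $v(x)>\rho_{j+1}$. There the next cover is a union of copies of the cover $\xi^{1/2}$, because its ramification index at $0$ is $2^{j+1}$. This proves the claim, and $\rho_5=62$.

Now cover $\PP^1$ by the open discs $D_1=\{v(x)<v(\lambda)-\rho\}$ and $D_2=\{v(x)>\rho\}$. Let $Z_1$ be the restriction of $Z$ to $D_1$. Let $Z_2$ be the restriction to $D_2$ of the pullback of $Z$ under $x\mapsto\lambda/x$. They are branched over $\{\infty\}\cup\mu_N$ and $\{0\}\cup\lambda\mu_N$ respectively. On the annulus $D_1\cap D_2$ they are induced from mutually inverse Kummer torsors.

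Let $\widetilde A$ be the free pro-$\ell$ product of two copies $E^1,E^2$ of $E$, with $g_0\in E^1$ identified with $g_0^{-1}\in E^2$. It is free of rank $2N+1$. Put $A=\widetilde A/\ncl{E^1_n,E^2_n}$. For each finite quotient $G$ of $A$, induce $Z_1$ and $Z_2$ to $G$ and glue them along the annulus. By GAGA the result is an algebraic $G$-cover of $\PP^1$, unramified over $X_\lambda$. These covers are compatible, so they define a homomorphism $\varphi:F\to A$.

The image of $\varphi$ contains conjugates of the inertia generators of $Z_1$ and $Z_2$. These span $A/\Phi(A)=\widetilde A/\Phi(\widetilde A)$. So any lift $F\to\widetilde A$ of $\varphi$ is surjective, and it is an isomorphism because the ranks agree. Identify $F$ with $\widetilde A$. Then $\ker\varphi=\ncl R_F$, where $R$ consists of lifts of bases of $E^i_k/E^i_{k+1}$ for $i=1,2$ and $k\ge n$. Each of these spaces has dimension at most $(N+1)^k$, which bounds $w(R)$.

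Finally, $E^i$ is a free factor of $F$, so $E^i/E^i_n$ injects into $F/U$. Let $G$ be a finite quotient of $A$ that surjects onto $F/U$. Over $D_i$, both the $G$-cover and $Y_U$ are disjoint unions of copies of $Z_i$, and each copy in the first maps isomorphically to a copy in the second. So the $G$-cover is a topological cover of $Y_U$.
\end{proof}

\subsection{The family of genus two}

In this subsection $B=\mathbb A^1\setminus\{0,1\}$. For $\lambda\in B(\C)$, let $C_\lambda$ be the curve $y^2=x(x^2-1)(x^2-\lambda)$, and let $P$ be its point at infinity. At $\lambda=1$ it degenerates to an irreducible rational curve with two nodes. The function $u=x^2$ makes $C_\lambda$ a cyclic cover of degree four of $\PP^1$, with ramification indices $4,4,2,2$ over $0,\infty,1,\lambda$.

Fix a real $\lambda_0\ne1$ close to $1$, and put $\Pi=\pi_1(C_{\lambda_0}(\C),P)$. Let $\widetilde F$ be the pro-$2$ completion of the orbifold fundamental group of the $u$-line, with $0$ and $\infty$ removed and with points of order two at $1$ and $\lambda_0$. We place the base point far out on the positive real axis. The group $\pi_1(B(\C),\lambda_0)$ acts on $\Pi$ and on $\widetilde F$.

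Recall that the braid group $B_3$ acts on the free group on $x_1,x_2,x_3$. The generator $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the remaining basis element.

\begin{proposition}\label{prop:family}
The group $\widetilde F$ has a subgroup $F$ of index two, free pro-$2$ on $x_1,x_2,x_3$, with the following properties. Put $z=x_1x_2$ and $N_0=\ncl{z,x_1^4,x_3^4}_F$.
\begin{enumerate}[label=(\roman*)]
\item The monodromy preserves $F$ and acts on it through $B_3$.
\item Every $\widetilde F$-conjugate of $z$ is an $F$-conjugate of $z^{\pm1}$, and $N_0$ is normal in $\widetilde F$.
\item There is a monodromy-stable normal subgroup $N_1\subset N_0$ of $\widetilde F$ and an equivariant homomorphism $\Pi\to\widetilde F/N_1$ whose image is dense in an open subgroup. The vanishing cycles at $\lambda=1$ map into $N_0/N_1$.
\end{enumerate}
\end{proposition}

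\begin{proof}
Let $F$ correspond to the conic $\eta^2=(u-1)(u-\lambda)$, with the four points above $u=0,\infty$ removed, and with the base point lifted to $\eta\approx u$. The function $\xi=u+\eta-(1+\lambda)/2$ is a coordinate on the conic. The removed points are
\[
\xi=0,\qquad \xi=-\tfrac12(1-\sqrt\lambda)^2,\qquad \xi=-\tfrac12(1+\sqrt\lambda)^2,\qquad\xi=\infty,
\]
and the base point stays near $\xi=\infty$ in a fixed direction. Take standard loops $x_1,x_2,x_3$ around the first three points. This proves (i).

A small loop around $u=1$ and $u=\lambda_0$ lifts to a loop around the first two points. So it is conjugate to $z^{\pm1}$. It is the product of two involutions in $\widetilde F\setminus F$, each of which inverts it. This gives the first part of (ii).

Let $N_1$ be the normal closure in $\widetilde F$ of the fourth powers of the loops around $u=0$ and $u=\infty$. It is the normal closure in $F$ of $x_1^4,\dots,x_4^4$, where $x_4=(x_1x_2x_3)^{-1}$. Modulo $z$ we have $x_2=x_1^{-1}$ and $x_4=x_3^{-1}$. Hence $N_0=N_1\ncl z_F$, which proves (ii).

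The curve $C_{\lambda}$, minus its two points above $u=0,\infty$, is an orbifold cover of degree four. The base point lifts continuously in $\lambda$ to a point near $P$, namely the one with $x>0$ and $y\approx x^{5/2}$. Filling in the two points kills only elements of $N_1$. The vanishing cycles are closed lifts of the small loop around $1$ and $\lambda_0$. This proves (iii).
\end{proof}

\section{Infinite invariant quotients}\label{sec:quot}

\subsection{Deep subgroups of the fundamental group}\label{sec:deepF}

Here $F$ is free pro-$\ell$ of rank $d$, and all basis elements have degree one.

\begin{proposition}\label{prop:deepF}
Let $1\le e<d$ and $1/d<t<1/e$. There are $n_0$ and $r_0>0$, depending only on $\ell,d,e,t$, with the following property. Let $n\ge n_0$ and $U=F_n$. Let $\HH$ be $e$-bounded, and let $R\subset U$ be a countable family with $w(R)\le r_0$. Then the largest quotient $Q$ of $U$ that kills $\ncl R_F$ and satisfies $\gamma(g)=g$ in $Q$, for all $\gamma\in\HH$ and $g\in U$, is robust.

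For $\ell=2$, $d=3$, $e=2$ and $t=0.38$, this holds with $n=32$ and $r_0=0.0013$.
\end{proposition}

\begin{proof}
Put $h=h(U)$ and $b=w(U)=1+(dt-1)h$. We apply Proposition~\ref{prop:quarter} to $U$. As relations we take the family of Proposition~\ref{prop:Schreier}(ii) and the elements $\gamma(g)g^{-1}$. Here $g$ runs over the basis of $U$, and $\gamma$ runs over $2e$ generators of $\HH^+$ and, for odd $\ell$, a lift of a generator of $\Delta$. The total weight $\mu$ of the relations satisfies
\begin{equation}\label{eq:mu}
\mu\le(2et+1)b+r_0h,
\end{equation}
and the term $1$ can be omitted when $\ell=2$.

Put $M=U/\Phi(U)$. For $\gamma\in\HH^+$ the operator $\gamma-1$ raises the filtration of $M$ by one. Taking coinvariants first under $\mathcal G$ and then under $\HH^+/\mathcal G$, we get $w(M_{\HH^+})\ge(1-et)^2b$. Let $\overline M$ be the quotient of $M_{\HH^+}$ by the $\Delta$-translates of the image of $\ncl R_F$. Then
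\begin{equation}\label{eq:Mbar}
w(\overline M)\ge\bigl(\kappa-(\ell-1)r_0\bigr)h,\qquad\kappa=(1-et)^2(dt-1)>0.
\end{equation}
The space $Q/\Phi(Q)$ is $\overline M_\Delta$. Let $\delta$ be its weight.

\emph{The numerical case.} Here $\Delta$ is trivial and $\kappa=0.008064$, so $\delta\ge0.0067h$. For $k<32$ the exponent $c_k$ is at least the dimension of the degree $k$ part of the free Lie algebra of rank three. By Witt's formula this is at least $0.99\cdot3^k/k$ for $k\ge16$. Therefore
\[
\log h\ge0.98\sum_{k=16}^{31}\frac{1.14^k}{k}\ge\frac{0.98}{31}\cdot\frac{1.14^{32}-1.14^{16}}{0.14}>13,
\]
and $h>4\cdot10^5$. Now \eqref{eq:mu} gives $\mu\le0.22h$, while $\delta^2>17h$. So Proposition~\ref{prop:quarter} applies.

\emph{The general case.} Take $r_0=\kappa/(2\ell)$, so that $w(\overline M)\ge\kappa h/2$. We must show that enough of $\overline M$ lies in the trivial eigenspace of $\Delta$. Fix a faithful character $\chi$ of $\Delta$. Let $A$ be the $\chi$-eigenspace of $F_{n-1}/F_n$, and put $\alpha=t^{n-1}\dim A$.

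The graded group of $F$ contains the free Lie algebra on $F/F_2$. For large $n$, some eigenspace of its part of degree $n-2$ has dimension at least $d^{n-2}/(2\ell n)$. Bracketing with a nonzero vector of degree one is injective on this part, and by condition (ii) we can choose an eigenvector that carries this eigenspace into $A$. Since $dt>1$, it follows that $\alpha\to\infty$ as $n\to\infty$, uniformly in $\HH$.

Let $U_1\subset F_{n-1}$ be the preimage of $A$. It is normal in $F$, and $h\ge h(U_1)\exp(\alpha/2)$. The group $A$ acts on $M$ by conjugation. It also acts on $\overline M$, because $\HH^+$ acts trivially on $A$.

Choose members $a_i$ of the basis of $U_1$ that map to a basis of $A$; they have degree $n-1$. Multiply each other member by a product of the $a_i$ so that it lies in $U$; this does not lower its degree. These modified elements, the $a_i^\ell$ and the $[a_i,a_j]$ generate $U$ as a normal subgroup of $U_1$. So they span $M_A$, and
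\begin{equation}\label{eq:MA}
w(\overline M_A)\le w(U_1)+\alpha+\alpha^2\le1+dh\exp(-\alpha/2)+\alpha+\alpha^2.
\end{equation}

Since $|\Delta|$ is prime to $\ell$, the augmentation ideal of $\F_\ell[A]$ is generated by $\dim A$ elements $\xi_i$ on which $\Delta$ acts by $\chi$. Each $\xi_i$ raises the filtration by at least $n-1$. Let $\overline M^{(j)}$ be the $\chi^j$-eigenspace of $\overline M$, so that $\delta=w(\overline M^{(0)})$. The quotient of $\overline M^{(j)}$ by $\sum_i\xi_i\overline M^{(j-1)}$ is an eigenspace of $\overline M_A$. Hence
\[
w(\overline M^{(j)})\le\alpha\,w(\overline M^{(j-1)})+w(\overline M_A).
\]
Iterating and summing over $0\le j\le\ell-2$, we obtain for $\alpha\ge1$
\[
\kappa h/2\le w(\overline M)\le\ell^2\alpha^\ell\bigl(\delta+w(\overline M_A)\bigr).
\]
By \eqref{eq:MA} and $h\ge\exp(\alpha/2)$, we have $\alpha^\ell w(\overline M_A)=o(h)$. So $\delta\ge\kappa h/(4\ell^2\alpha^\ell)$ for large $n$, and $\delta^2/h\to\infty$. Since $\mu=O(h)$ by \eqref{eq:mu}, Proposition~\ref{prop:quarter} applies.
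\end{proof}

\subsection{Deep subgroups of the monodromy group}\label{sec:deepH}

Now $\ell=2$ and $t=6/11$. Let $F$ be free pro-$2$ on $x_1,x_2,x_3$. We use the basis $x_1,x_3,z=x_1x_2$, with
\[
\deg x_1=\deg x_3=1,\qquad\deg z=2.
\]

\begin{proposition}\label{prop:braid}
The group $B_3$ has a subgroup of finite index whose image in $\Aut(F)$ has closure $\mathcal B\subset\mathcal A_1$ satisfying
\[
\sum_{k\ge1}t^k\dim\mathcal B_k/\mathcal B_{k+1}<\infty,\qquad\text{where }\mathcal B_k=\mathcal B\cap\mathcal A_k.
\]
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_1$ and $\tau=\sigma_2^4$. Modulo its centre $B_3$ is $\mathrm{PSL}_2(\Z)$, and $\sigma,\tau$ generate the image of $\Gamma_0(4)$. So $\sigma$, $\tau$ and the centre generate a subgroup of finite index. We take this subgroup.

The braid $\sigma$ fixes $z$ and $x_3$, and $\sigma(x_1)x_1^{-1}=zx_1^{-2}$ has degree at least two. So $\sigma$ has depth at least $1$. The braid $\sigma_2^{2j}$ fixes $x_1$ and conjugates $x_2$ and $x_3$ by $(x_2x_3)^j$. If $j$ is a power of two, this element has degree at least $j$. Then $x_3$ and $z$ are changed by elements of degree at least $j+1$, and the depth is at least $j-1$. Hence $\tau,\tau^2,\tau^4$ have depths at least $1,3,7$. A generator of the centre acts as an inner automorphism, so it has depth at least $1$.

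The elements $\tau^4$ and $\tau^i\sigma\tau^{-i}$, for $0\le i\le3$, generate a subgroup of index at most four in $\langle\sigma,\tau\rangle$. The same subgroup is generated by
\[
\sigma,\quad[\tau,\sigma],\quad[\tau^2,\sigma],\quad[\tau^2,[\tau,\sigma]],\quad\tau^4,
\]
whose depths are at least $1,2,4,5,7$. Let $E$ be free pro-$2$ on five generators of these degrees, and map it onto the closure of this subgroup. A monomial of degree $k$ in the five operators $\gamma-1$ raises degrees in $\Lambda$ by at least $k$. So $E_k$ maps into $\mathcal A_k$.

Let $m_k$ be the number of monomials of degree at most $k$ in the five variables. Then $\log_2[E:E_{k+1}]\le m_k$. The first inequality in \eqref{eq:key} gives $w(E)<1$, so
\[
\sum_km_kt^k=\frac1{(1-t)(1-w(E))}<\infty.
\]
The image of the centre in $\mathcal A_1/\mathcal A_{k+1}$ has order at most $2k$. Therefore
\[
\dim\mathcal B_k/\mathcal B_{k+1}\le\log_2[\mathcal B:\mathcal B_{k+1}]\le m_k+2+\log_2(2k),
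\]
and the series converges.
\end{proof}

\begin{proposition}\label{prop:deepH}
In the notation of Proposition~\ref{prop:family}, there are a subgroup $\Gamma$ of finite index in $\pi_1(B(\C),\lambda_0)$ and a homomorphism $\theta:\Pi\to Q$ with the following properties. The group $Q$ is an infinite pro-$2$ group, and $\theta$ has dense image. The map $\theta$ kills the vanishing cycles at $\lambda=1$, and $\theta\circ\gamma=\theta$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Choose $\iota\in\widetilde F\setminus F$. By Proposition~\ref{prop:family}(ii), conjugation by $\iota$ sends $z$ to an element of degree two. So it preserves the degree function on $F$. Let $\HH_k$ be the group of automorphisms of $\widetilde F$ that preserve $F$ and restrict to an element of $\mathcal B_k$.

Let $\gamma\in\HH_k$, and put $g=\gamma(\iota)\iota^{-1}\in F$. We claim that $\deg g\ge k$. On $F$, conjugation by $g$ is the commutator of $\gamma$ with conjugation by $\iota$, so it has depth at least $k$. If $\deg g<k$, the leading form of $g-1$ would commute with both $x_1-1$ and $x_3-1$. This is impossible in a free associative algebra, and the claim follows. In particular $\HH_1$ embeds in $\mathcal B$.

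By Proposition~\ref{prop:braid}, the group $\HH_m$ has generators $\gamma_i\in\HH_{k_i}$, with $k_i\ge m$, such that $\sum_it^{k_i}\to0$ as $m\to\infty$. Let $R_m$ consist of the elements $\gamma_i(g)g^{-1}$, for $g\in\{x_1,x_3,z,\iota\}$, and their conjugates by $\iota$. Then $R_m\subset F_m$ and $w(R_m)\to0$. The subgroup $N_m=N_0\ncl{R_m}_F$ is normal in $\widetilde F$. The projection $\widetilde F\to\widetilde F/N_m$ is unchanged by composition with any element of $\HH_m$.

We show that $F/N_m$ is infinite for large $m\ge3$. Let $E=F/\ncl z$, which is free on $x_1,x_3$. Let $U$ be the kernel of $E\to(\Z/4)^2$, and put $q=1+t+t^2+t^3$. Then $h(U)=q^2$, so $w(U)=1+(2t-1)q^2$. The normal closure of $x_1^4$ in $E$ is the normal closure in $U$ of its conjugates by $1,x_3,x_3^2,x_3^3$. Equivalently, it is the normal closure in $U$ of
\[
x_1^4,\quad[x_3,x_1^4],\quad[x_3^2,x_1^4],\quad[x_3^2,[x_3,x_1^4]],
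\]
a family of weight at most $t^4q$. The same holds for $x_3^4$. The image of $R_m$ lies in $U$ and contributes relations of weight at most $q^2w(R_m)$, by Proposition~\ref{prop:Schreier}. Since $(2t-1)q=q-2+2t^4$, we have
\[
1-w(U)+2t^4q+q^2w(R_m)=-q(q-2)+q^2w(R_m).
\]
The second inequality in \eqref{eq:key} says that $q>2$. So this expression is negative for large $m$, and $F/N_m$ is infinite by Proposition~\ref{prop:GS}.

Let $Q$ be the closure of the image of $\Pi$ in $\widetilde F/N_m$. It is open, hence infinite. Let $\Gamma$ consist of the loops whose action on $\widetilde F$ lies in $\HH_m$. It has finite index by Propositions~\ref{prop:family}(i) and~\ref{prop:braid}. The remaining assertions follow from Proposition~\ref{prop:family}(iii).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:Z}}

Put $d=2N+1$ and $e=N+1$, and fix $t$ with $1/d<t<1/e$. Take $n_0$ and $r_0$ from Proposition~\ref{prop:deepF}. Choose $n\ge\max(n_0,3)$ with $2\sum_{k\ge n}(et)^k\le r_0$. Let $\rho$ be given by Proposition~\ref{prop:patch}, and take $\lambda=\ell^a$ with $a>2\rho$.

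Apply Proposition~\ref{prop:deepF} to $X_\lambda$, with the group $\HH$ of Proposition~\ref{prop:bounded} and the family $R$ of Proposition~\ref{prop:patch}. We obtain a robust quotient $Q$ of $U=F_n$ on which $G_\Q$ acts trivially. Its finite layers are topological over $\C_\ell$, and in particular unramified. So $Q$ defines a surjective rigidified torsor on $(Y_U,P_U)$. The curve $Y_U$ has genus at least two, since it is a Galois cover of $\PP^1$ over $\overline\Q$ with at least four branch points, each of index at least three.

Proposition~\ref{prop:model} now gives a regular arithmetic surface $S$ over $\Spec\Z$ with a section and a split $\ell$-tower. By Proposition~\ref{prop:bounded}, it is smooth at all primes not dividing $\ell(\ell^{aN}-1)$.

For $\ell=2$ take $t=0.38$ and $n=32$. Then
\[
2\sum_{k\ge32}0.76^k<0.0013,
\]
so the numerical case of Proposition~\ref{prop:deepF} applies. We may take $\rho=62$, and hence $a=127$. Since $N=1$, the surface is smooth away from $2$ and $2^{127}-1$.\qed

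\subsection{Proof of Theorem~\ref{thm:genus}}

We first treat $g=2$.

\emph{Step 1: a torsor on the family.} Let $\Gamma$ and $\theta$ be as in Proposition~\ref{prop:deepH}, and let $B'\to B$ be the finite \'etale cover attached to $\Gamma$. Moving $\lambda_0$ straight to $1$ determines a cusp $c$ of $B'$. Put $T=B'\cup\{c\}$. Let $\CC\to T$ be the pullback of the family $C_\lambda$, with its section $s$ at infinity. The fibre $\CC_c$ is the rational curve with two nodes.

We have $\pi_1(\CC_{B'}(\C))=\Pi\rtimes\Gamma$, and $\theta$ extends to this group by killing $\Gamma$. By van Kampen's theorem, adding the fibre $\CC_c$ kills the vanishing cycles and the loop around $c$ in the section, and nothing else. So $\theta$ defines a surjective rigidified $Q$-torsor on $\CC\to T$. By the Riemann existence theorem it is algebraic, and it is defined over $\overline\Q$.

\emph{Step 2: descent and an integral model.} We may replace $T$ by a finite cover, choose a point above $c$, and remove the other points above $c$. After doing so we may assume the following, by \cite[Lemme~1.6]{Deligne85}. There is a normal projective surface $\mathcal T$ over the ring of integers of a number field $K_0$, whose generic fibre $\overline T$ is the smooth compactification of a model of $T$ over $K_0$. The family $\CC$ extends to a stable curve over $\mathcal T$. After blowing up and normalizing $\mathcal T$, the section $s$ extends as well.

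Enlarge $K_0$ so that $c$, the nodes of $\CC_c$ and their branches are rational. The geometric fundamental group of $\CC_c$ is the profinite fundamental group of its dual graph. It is free of rank two, and $G_{K_0}$ acts trivially on it. Let $\sigma\in G_{K_0}$ act on $\pi_1(\CC_{T_{\overline\Q}})$ through the rational point $s(c)$. Then $\theta\circ\sigma$ and $\theta$ are rigidified torsors that agree on $\CC_c$. They are equal by Proposition~\ref{prop:rigid}. So $\theta$ extends to a rigidified torsor on $\CC_T$ over $K_0$.

\emph{Step 3: the torsor is \'etale near $c$.} Let $v$ be a finite place of $K_0$, and let $c_v\in\mathcal T$ be the reduction of $c$. Let $A$ be the strict henselization of $\mathcal T$ at $c_v$; it is a normal domain. By proper base change, $\pi_1(\CC_A)$ is the fundamental group of the geometric fibre at $c_v$. This fibre is a stable specialization of $\CC_c$, so all its components are rational. Hence $\pi_1(\CC_A)$ is free profinite of rank two.

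The map $\pi_1(\CC_{\bar c})\to\pi_1(\CC_A)$ is surjective by Proposition~\ref{prop:rigid}. Both groups are free of rank two, so it is an isomorphism. Thus $\theta|_{\CC_{\bar c}}$ extends to a rigidified torsor on $\CC_A$. The scheme $T\times_{\mathcal T}\Spec A$ is connected and contains a point above $c$. By Proposition~\ref{prop:rigid}, this torsor agrees with $\theta$ over it.

Consequently, suppose that an algebraic point $b$ of $T$ reduces to $c_v$ at some place above $v$. Then the torsor on $\CC_b$ is \'etale over the stable model at that place. By \eqref{eq:good}, the same is true at every odd place at which $\CC_b$ has good reduction.

\emph{Step 4: choice of the point.} By Riemann--Roch there is a nonconstant function $f$ on $\overline T$ whose only pole is $c$ and which vanishes on $\overline T\setminus T$. Choose an even integer $M\geq2$ such that, over $\Z[1/M]$, the function $f$ extends to a morphism $\mathcal T\to\PP^1$ and $\CC$ is smooth outside $f^{-1}\{0,\infty\}$. Take $b\in T(\overline\Q)$ with $f(b)=M^{-j}$, and put $K=K_0(b)$.

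At a place of $K$ not dividing $M$, the value $f(b)$ is a unit. So the place is odd and $\CC_b$ has good reduction there. For each of the finitely many places $v\mid M$ of $K_0$, the sets $\{|f|_v>r\}$ form a basis of neighbourhoods of $c$ in $\overline T(\overline{K_{0,v}})$. So for large $j$, at every place of $K$ above $v$, the point $b$ reduces to $c_v$.

By Step~3 the torsor on the smooth curve $\CC_b$ extends to its stable model over $\OO_K$. Pull it back to the minimal resolution $S$ of that model, which is regular, projective and semistable. The torsor is trivial along the section. By Proposition~\ref{prop:rigid}, the geometric fundamental group of $\CC_b$ surjects onto $Q$. A chain of open normal subgroups of $Q$ with successive indices two gives a split $2$-tower. This proves the theorem for $g=2$.

\emph{Step 5: higher genus.} For $g=3$, take the first layer $S_1$ of this tower, a section above $s$, and the tower above it. For $g\ge4$, choose a double cover $C'\to S_K$ branched at $2g-6$ points; it has genus $g$. Enlarge $K$ so that $C'$ and a point above $s$ are defined over $K$, and so that $C'$ has a regular semistable model $S'$.

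The pullback of the tower to $C'$ is geometrically connected, because a ramified double cover is linearly disjoint from every \'etale cover. The chosen point splits completely in it. Since $S$ is proper, the rational map from $S'$ to $S$ is defined at every point of codimension one. So the tower is unramified at these points, and it is \'etale over $S'$ by purity.\qed

\subsection{Proof of Theorem~\ref{thm:curves}}

Take $X=X^\flat$, $d=\ell+1$ and $e=\ell$, and fix $t$ with $1/d<t<1/e$. Let $U=F_n$, and let $m$ be the least power of $\ell$ with $m\ge n$. An inertia generator $g_i$ at any of the $\ell+2$ punctures has degree one, so $\langle g_i\rangle\cap U=\langle g_i^m\rangle$. The family $R=(g_i^m)$ has weight at most $(\ell+2)t^n$.

For large $n$, Propositions~\ref{prop:bounded} and~\ref{prop:deepF} give an infinite quotient $Q$ of $U$ that kills $\ncl R_F$ and on which $G_\Q$ acts trivially. The covers of $C=Y_U$ defined by $Q$ are unramified, because all inertia has been killed. They are Galois over $\Q$ and geometrically connected, and $P=P_U$ splits completely in them. By Proposition~\ref{prop:bounded} they all have good reduction outside $\ell$. A chain of open normal subgroups of $Q$ with successive indices $\ell$ gives the tower.\qed

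\end{document}
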